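\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Exact bifurcation analysis of the 2:2 and 2:2:$\cdots$:2 resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the short periodic orbits of analytic reversible Hamiltonians with nearly equal frequencies and a reflection symmetry in each degree of freedom. Nothing is truncated, and the bifurcation thresholds are convergent series. In two degrees of freedom we remove all conditions on the quartic terms. A degeneracy of order $k$ of the loop or inclined orbits gives up to $2k+4$ orbits, and its generic bifurcation sequences are the alternating permutations of at most $k+1$ elements. In $n$ degrees of freedom we find all the symmetric families, which generically have at most $3^n-1-2n$ thresholds. For $n=3$ we obtain the complete diagram, with at most 39 orbits and 22 bifurcations. All these numbers are attained.
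\end{abstract}

\section{Introduction}

The subject of this paper is the birth and death of periodic orbits near an equilibrium whose $n$ frequencies are positive and almost equal. The system is time reversible and has a reflection symmetry in each degree of freedom. For $n=2$ this is the 2:2 resonance. We want to know which orbits with period close to the linear one lie on each low energy level, and in which order they appear and disappear as the energy and the detunings vary.

For $n=2$ the study of the normal form goes back to Kummer \cite{Ku}, and equivariant singularity theory was applied to it by Broer, Lunter and Vegter \cite{BLV}. Marchesiello and Pucacco \cite{MP14} classified the bifurcation sequences of the loop and inclined orbits and gave their thresholds as asymptotic series. Their result depends on three combinations $A,B,C$ of the quartic coefficients and requires
\begin{equation}\label{MP}
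C\,(A-C)\,(A-3C)\neq0 .
\end{equation}
They observe that terms of degree six or more may be needed when \eqref{MP} fails. A geometric treatment followed in \cite{PM14,MP16}, where the excluded cases are examined for the quartic normal form and on an example. The 1:1 resonance with less symmetry is treated in \cite{HH,MMP}. There too the degenerate quartic cases are either excluded or left with circles of equilibria.

Triaxial galaxies lead to the case $n=3$. De Zeeuw \cite{dZ} listed the periodic orbits of the first-order averaged system, and particular potentials are studied in \cite{ES,LV}. For arbitrary $n$, van Straten \cite{vS} counted the complex nonlinear normal modes of a generic homogeneous perturbation at exact resonance.

We replace the Birkhoff normal form by the variational reduction of Moser and Weinstein \cite{Mo,We}. This was applied to resonances by Duistermaat \cite{Du} and to symmetric systems by Montaldi, Roberts and Stewart \cite{MRS}. With it we extend the classification of \cite{MP14} in two directions, always for the full Hamiltonian.

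First, we drop \eqref{MP}. For $A=C$ or $A=3C$ we classify the generic bifurcation sequences at every order of degeneracy, and we realize each of them by a potential. For $C=0$ we give a sharp bound, at every order, on the asymmetric orbits that may appear, and we describe their bifurcations in the least degenerate case.

Second, we allow any $n$. We identify the condition that generalizes \eqref{MP}. Under it we determine all the symmetric families with their thresholds, and we show that van Straten's number bounds the number of orbits uniformly in the detuning. For $n=3$ we determine all the families. For $n\ge4$ the asymmetric orbits are bounded in number but not classified. Stability always means linear stability. The reconnection of separatrices found in \cite{MP14} is not a bifurcation of periodic orbits and is not considered.

Section \ref{s2} sets up the model and reduces it. Section \ref{s3} deals with the central singularity and the number of orbits. Section \ref{s4} gives the bifurcation curves for any $n$, and section \ref{s5} treats the degenerate cases for $n=2$. Section \ref{s6} applies the results to potentials, using the sextic coefficients derived in the Appendix.

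\section{The model and its exact normal form}\label{s2}

Put $z_j=(x_j+ip_j)/\sqrt2$ for $j=1,\dots,n$, and let
\[
H(z;\delta)=\sum_j(1+\delta_j)|z_j|^2+H_4(z;\delta)+H_6(z;\delta)+\cdots
\]
be real analytic in $(x,p,\delta)$ near the origin, with $H_k$ of degree $k$ in $(x,p)$. We assume invariance under each reflection $S_j:z_j\mapsto-z_j$ and under the time reversal $T:z\mapsto\bar z$. The equations of motion are $i\dot z=\partial_{\bar z}H$. We call $H$ \emph{natural} if $H_4+H_6+\cdots$ is a potential $V(x)$ independent of $\delta$.

All statements concern a small neighbourhood of the origin, energies $0<E<E_0$ and detunings $|\delta|<\delta_0$, where $E_0$ and $\delta_0$ depend only on $H$. We write $\varepsilon=|E|+|\delta|$.

A periodic orbit is \emph{short} if its period is less than $3\pi$. Its \emph{support} $\Omega$ is the set of $j$ with $z_j\not\equiv0$. The symmetry $S_j$ gives $\partial_{\bar z_j}H=(1+\delta_j)z_j+O(|z|^2|z_j|)$. So for $j\in\Omega$ the component $z_j$ never vanishes, and its argument turns with velocity $-(1+\delta_j)+O(E)$. A short orbit therefore has period $2\pi/(1+\nu)$ with
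\begin{equation}\label{lock}
\nu=\delta_j+O(E)\qquad\text{for every }j\in\Omega .
\end{equation}

We denote averages over $t\in[0,2\pi]$ by $\langle\cdot\rangle$. The quartic normal form is $K(\zeta;\delta)=\langle H_4(\zeta e^{-it};\delta)\rangle$, and we put $K(\zeta)=K(\zeta;0)$. The next proposition is the classical reduction \cite{Mo,Du,MRS}.

\begin{prop}\label{p1}
There is an analytic function
\[
\phi(\zeta,\nu,\delta)=\sum_j(\delta_j-\nu)|\zeta_j|^2+K(\zeta;\delta)+O(|\zeta|^6),\qquad\zeta\in\C^n,
\]
invariant under the $S_j$, under $T$ and under $\zeta\mapsto e^{i\vartheta}\zeta$, with the following property. The short orbits of energy $E$ correspond one-to-one, and equivariantly, to the circles of small solutions of
\begin{equation}\label{red}
\partial_\zeta\phi=0,\qquad h:=\phi-(1+\nu)\,\partial_\nu\phi=E .
\end{equation}
\end{prop}

\begin{proof}
After a scaling of time, short orbits are the small $2\pi$-periodic loops $u=\sum u_ke^{-ikt}$ that are critical for
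\[
\Phi(u)=\langle H(u)\rangle-(1+\nu)\mathcal A(u),\qquad \mathcal A(u)=\sum_k k|u_k|^2 .
\]
Write $u=\zeta e^{-it}+v$ with $v_1=0$. The harmonics $k\neq1$ of the equation of motion define an analytic map from $H^1$ to $L^2$. Its derivative in $v$ at the origin is the isomorphism $v_k\mapsto(1-k)v_k$. These equations therefore have a unique small solution $v(\zeta,\nu,\delta)=O(|\zeta|^3)$, which is analytic and equivariant. Set $\phi=\Phi(\zeta e^{-it}+v)$. The remaining harmonic of the equation is $\partial_{\bar\zeta}\phi=0$. Finally $\partial_\nu\phi=-\mathcal A$, so $h=\langle H(u)\rangle$.
\end{proof}

Put $J_j=|\zeta_j|^2$, $w_j=\zeta_j^2$ and $R_{ij}=\mathrm{Re}(w_i\bar w_j)$. The $J_j$ and $R_{ij}$ generate the invariant polynomials, because the orthogonal invariants of the plane vectors $w_j$ are generated by their scalar products. An analytic germ invariant under a compact linear group is an analytic function of such generators \cite{Lu}. Hence
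\[
\phi=f(J,R,\nu,\delta),\qquad K=\sum_{i,j}a_{ij}J_iJ_j+\sum_{i<j}c_{ij}R_{ij},
\]
with $f$ analytic, $a$ and $c$ symmetric, and $c_{ii}=0$. Subscripts on $f$ denote derivatives.

\begin{Def}
A short orbit is \emph{symmetric} if, after a rotation of $\zeta$, we have $w_j=\sigma_jJ_j$ with $\sigma_j=\pm1$ for all $j\in\Omega$. Equivalently, it is invariant under a reversor $z_j\mapsto\sigma_j\bar z_j$. Its \emph{type} is $(\Omega,\pm\sigma)$. The other short orbits are \emph{asymmetric}.
\end{Def}

For $n=2$ the types are the two normal modes, the inclined orbits ($\sigma_1\sigma_2=1$) and the loop orbits ($\sigma_1\sigma_2=-1$). In that case we take $\delta_1=\delta$, $\delta_2=0$, $R=R_{12}$ and write
\begin{equation}\label{ABC}
K=\kappa(J_1+J_2)^2+(2A+B)J_1^2+(2A-B)J_2^2+4C(2J_1J_2+R).
\end{equation}
For natural systems $\kappa=0$, and $A,B,C$ are the coefficients of \cite{MP14}.

We represent points of $\C\PP^{n-1}$ by unit vectors $\xi$ and put $I_j=|\xi_j|^2$.

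\begin{prop}\label{p2}
There is an analytic function on $\C\PP^{n-1}$, depending analytically on $(E,\delta)$ near $0$,
\begin{equation}\label{Kcal}
\K(\xi;E,\delta)=\frac{\delta\cdot I}{1+\delta\cdot I}+E\,\bigl(K(\xi)+O(\varepsilon)\bigr),
\end{equation}
whose critical points are the short orbits of energy $E$. Let $\mathsf H$ be its Hessian at such a point, and let $P$ be the linearized iso-energetic Poincar\'e map of the orbit. Then
\[
P-\id=-\pi i\,U_1\mathsf H\,U_2,\qquad U_1,U_2=\id+O(\varepsilon).
\]
In particular, the orbit is degenerate exactly when $\det\mathsf H=0$, and it is unstable when $\det\mathsf H<0$. For $n=2$ it is elliptic when $\det\mathsf H>0$.
\end{prop}

\begin{proof}
Equations \eqref{red} say that $(\zeta,\nu)$ is critical for $\Psi=(\phi-E)/(1+\nu)$. With $\zeta=\sqrt{E\rho}\,\xi$, the function
\[
\frac{\Psi}{E}=\frac{\rho(\delta\cdot I-\nu)+E\rho^2K(\xi;\delta)+O(E^2)-1}{1+\nu}
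\]
is analytic also at $E=0$. For $E=\delta=0$ and any $\xi$, it has a non-degenerate saddle at $(\rho,\nu)=(1,0)$. Eliminate $\rho$ and $\nu$ by the implicit function theorem and put $\K=1+\Psi/E$. At $E=0$ we find $\nu=\delta\cdot I$, and \eqref{Kcal} follows.

Let $G(u)=H(\sqrt E\,u)/E$, and let $u$ now be the loop attached to $\xi$, divided by $\sqrt E$. For every $\xi$,
\[
(1+\nu)\dot u=-i\,\partial_{\bar u}G+ig\,e^{-it},\qquad\langle G(u)\rangle=1,\qquad g=\frac{1+\nu}{2\sqrt\rho}\,\nabla\K .
\]
Differentiate at a critical point in a direction $\eta$ of the Hermitian complement $\xi^\perp$, and denote this derivative by a prime. Then $u'(0)=(\id+O(\varepsilon))\eta$ and $g'=\frac12(1+O(\varepsilon))\mathsf H\eta=O(\varepsilon)\eta$.

The fundamental matrix of the variational equation is $e^{-it}(\id+O(\varepsilon))$. Call $\Lambda$ its value at $2\pi$. Since $u'$ is periodic, variation of constants gives
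\[
(\Lambda-\id)\,u'(0)=-2\pi i\,(\id+O(\varepsilon))\,g'\pmod{\dot u(0)} .
\]
The function $dG(u)u'$ has mean zero and time derivative $O(|g'|)$. Thus $u'(0)=y+O(|g'|)$, with $y$ linear in $\eta$ and tangent to the energy level. As $\Lambda-\id=O(\varepsilon)$, the last display also holds with $y$ in place of $u'(0)$. Projecting on $\xi^\perp$ along $\xi$ and $\dot u(0)$ gives the formula for $P$.

Hence $\det(P-\id)$ has the sign of $\det\mathsf H$. If it is negative, $P$ has a real eigenvalue larger than $1$. For $n=2$ it equals $2-\mathrm{tr}\,P$, and $P$ is close to $\id$.
\end{proof}

\section{The central singularity}\label{s3}

Replace $\bar\zeta$ by an independent vector $\tilde\zeta$. Then $K$ and $\ell=\sum\zeta_j\tilde\zeta_j$ are forms of bidegrees $(2,2)$ and $(1,1)$ on the complexification $\mathcal Y=\PP^{n-1}\times\PP^{n-1}$ of $\C\PP^{n-1}$. The divisor $D=\{\ell=0\}$ is smooth. It is the complexified reduced space at zero energy, and it carries the central singularity.

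\begin{Def}
$K$ is \emph{non-degenerate} if $K|_D$ has no singular zero.
\end{Def}

By symmetry, the derivatives of $K$ and $\ell$ transverse to a coordinate subspace vanish on that subspace. So non-degeneracy passes to coordinate subspaces. Define
\[
N_n=\sum_{j=0}^{n-1}\sum_{k=0}^{j}4^k\binom jk^2=1,\ 6,\ 39,\ 284,\ 2205,\dots
\]
These are the numbers found by van Straten \cite{vS} for generic quartic perturbations. We need them under the explicit condition above and with a detuning term.

\begin{prop}\label{p3}
Non-degenerate quartic terms are open and dense, also among natural systems. For $n=2$, non-degeneracy is equivalent to \eqref{MP}. If $K$ is non-degenerate, then for every $\lambda\in\R^n$ the function $k_\lambda=\lambda\cdot I+K(\xi)$ has finitely many critical points in $\mathcal Y\setminus D$, of total multiplicity $N_n$.
\end{prop}

\begin{proof}
The natural $K$ are spanned by the $J_i^2$ and the $2J_iJ_j+R_{ij}$. These have no common zero on $\mathcal Y$. Indeed, if all $J_j$ vanish, choose $\zeta_i\ne0$ and $\tilde\zeta_j\neq0$; then $i\ne j$ and $2R_{ij}=\zeta_i^2\tilde\zeta_j^2\ne0$. Bertini's theorem gives the first claim.

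For $n=2$, the Hopf variables satisfy $Z=J_1-J_2$, $X^2+Y^2=4J_1J_2$ and $X^2-Y^2=4R$. So $D$ is the conic $X^2+Y^2+Z^2=0$, and $K|_D=3CX^2+CY^2+AZ^2$. The two conics are transversal exactly when $3C$, $C$ and $A$ are distinct.

Write $k_\lambda=F/\ell^2$, so that $F|_D=K|_D$. The form $\ell^2dk_\lambda=dF-2F\,d\ell/\ell$ is a section of $\Omega^1_{\mathcal Y}(\log D)\otimes\mathcal O(2,2)$. It vanishes at a point of $D$ only if that point is a singular zero of $K|_D$. Its zero set therefore misses the ample divisor $D$, and so is finite. The total multiplicity is the top Chern number of the bundle. This is the coefficient of $(ab)^{n-1}$ in
\[
\frac{(1-a)^n(1-b)^n}{(1-a-b)(1-2a-2b)} .
\]
Substituting $a=s/(1+s)$ and $b=t/(1+t)$ in Cauchy's formula, it becomes the coefficient of $(st)^{n-1}$ in
\[
\frac1{(1-st)\,[(1-s)(1-t)-4st]},
\]
which is $N_n$.
\end{proof}

\begin{prop}\label{p4}
If $K$ is non-degenerate, there are at most $N_n$ short orbits for all small $E$ and $\delta$, including those at which bifurcations occur.
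\end{prop}

\begin{proof}
Suppose the bound fails along a sequence $(E,\delta)\to0$. We may assume that every ratio $(\delta_i-\delta_j)/E$ has a limit in $[-\infty,\infty]$. Put $i$ and $j$ in the same cluster when this limit is finite. By \eqref{lock}, far enough along the sequence every support lies in one cluster.

Let $\Omega$ be a cluster, and let $\delta_*$ be one of its detunings. By \eqref{Kcal}, the function $E^{-1}\bigl(\K-\delta_*/(1+\delta_*)\bigr)$ converges to some $k_\lambda$, uniformly on a complex neighbourhood of the projective space of $\C^\Omega$. Each critical point of $k_\lambda$ attracts at most as many critical points as its multiplicity. So the cluster carries at most $N_{|\Omega|}$ orbits. The differences $N_{j+1}-N_j$ increase, hence $N_j+N_k\le N_{j+k}$. Summing over the clusters gives a contradiction.
\end{proof}

\section{Bifurcation curves}\label{s4}

In this section $K$ is non-degenerate. To first order, every family below is governed by a linear system
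\begin{equation}\label{lin}
\delta_j+2(MJ)_j=\nu\quad(j\in\Omega),\qquad\sum_{j\in\Omega}J_j=E ,
\end{equation}
for the unknowns $J$ and $\nu$.

\subsection{The symmetric families}

For a type $(\Omega,\pm\sigma)$, let $M^\sigma_{ij}=a_{ij}+\frac12\sigma_i\sigma_jc_{ij}$ with $i,j\in\Omega$.

\begin{prop}\label{p5}
For each type there are functions $J^\sigma_j(E,\delta)$, $j\in\Omega$, analytic near the origin, whose linear parts solve \eqref{lin} with $M=M^\sigma$. If all of them are positive, there are exactly $2^{|\Omega|-1}$ orbits of this type. Otherwise there are none.

Suppose that all $\alpha_j=\partial_EJ_j^\sigma(0,0)$ are non-zero. Then $J_j^\sigma$ vanishes on an analytic graph $E=E^\sigma_j(\delta)$, and the family exists precisely for
\begin{equation}\label{window}
\max_{\alpha_j>0}E_j^\sigma(\delta)<E<\min_{\alpha_j<0}E_j^\sigma(\delta).
\end{equation}
At an end where only $J^\sigma_j$ vanishes and $E>0$, it merges in a pitchfork with the family of support $\Omega\setminus\{j\}$ and the same signs.
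\end{prop}

\begin{proof}
By symmetry it suffices to look for critical points of $\phi$ on the subspace where $\bar\zeta_j=\sigma_j\zeta_j$ for $j\in\Omega$ and $\zeta_j=0$ otherwise. There $\phi$ is an analytic function $\phi^\sigma(J,\nu,\delta)$. For orbits with support $\Omega$, equations \eqref{red} become
\begin{equation}\label{symeq}
\partial_{J_j}\phi^\sigma=0\quad(j\in\Omega),\qquad h=E .
\end{equation}
Their linear part is \eqref{lin} with $M=M^\sigma$.

This linear system is invertible. Otherwise there is $J'\ne0$ with $\sum J'_j=0$ and with all $(MJ')_j$ equal. Choose $J^0$ with positive entries of sum $1$, and take $\lambda=-2MJ^0$ on $\Omega$. Then $J^0+tJ'$ gives a curve of critical points of $k_\lambda$, against Proposition \ref{p3}.

So \eqref{symeq} has a unique small solution, and it is analytic in $(E,\delta)$. If it is positive, it gives $2^{|\Omega|}$ vectors $\zeta$, and only $\zeta$ and $-\zeta$ lie on the same circle. If $\alpha_j\neq0$, then $J_j^\sigma$ is $E-E_j^\sigma(\delta)$ times a function with the sign of $\alpha_j$, which gives \eqref{window}. At a simple end, the orbits with amplitudes $\pm(J_j^\sigma)^{1/2}$ coalesce on a solution of \eqref{symeq} for $\Omega\setminus\{j\}$.
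\end{proof}

There are $(3^n-1)/2$ types, and $n$ of them are normal modes, which always exist. Hence there are at most $(5^n-1)/4$ symmetric orbits. If no $\alpha_j$ vanishes, which is the generic case, the symmetric families have at most $3^n-1-2n$ ends for each $\delta$.

Asymmetric orbits can branch off a symmetric family only at the zeros of one further function. For $|\Omega|\ge2$, let
\[
\Theta^\sigma(E,\delta)=\sum_{\mathcal T}\ \prod_{\{i,j\}\in\mathcal T}\sigma_i\sigma_jf_{R_{ij}}\ \prod_{j\in\Omega}J_j^{\deg_{\mathcal T}(j)-1},
\]
evaluated on the solution of \eqref{symeq}. The sum is over the trees $\mathcal T$ with vertex set $\Omega$. Let $\Theta_0^\sigma$ be the same expression with $c_{ij}$ and $\alpha_j$ in place of $f_{R_{ij}}$ and $J_j$.

\begin{prop}\label{p6}
An orbit of type $(\Omega,\pm\sigma)$ is degenerate if and only if $\Theta^\sigma=0$, or $J_j^{\sigma'}=0$ for a type $\sigma'$ that extends $\sigma$ to one more index $j$. If $\Theta^\sigma_0\neq0$, then for each $\delta$ the first alternative occurs at no more than $|\Omega|-2$ energies.
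\end{prop}

\begin{proof}
The symmetries of the orbit split $\mathsf H$ into blocks: the amplitudes in $\Omega$, the phases in $\Omega$, and the real and imaginary parts of each $\zeta_j$ with $j\notin\Omega$. The amplitude block is invertible because \eqref{lin} is. The blocks with $j\notin\Omega$ are positive multiples of $\partial_{J_j}\phi^{\sigma'}$ at $J_j=0$. By uniqueness in \eqref{symeq}, this vanishes exactly when $J_j^{\sigma'}=0$.

With $\theta_j=\arg w_j$, the phase block is a multiple of
\[
\sum_{i<j}\sigma_i\sigma_jf_{R_{ij}}J_iJ_j\,(d\theta_i-d\theta_j)^2 .
\]
By Kirchhoff's matrix-tree theorem, its determinant modulo the common phase is $\Theta^\sigma\prod J_j$. Finally, $\Theta^\sigma(E,0)=\Theta_0^\sigma E^{|\Omega|-2}+\cdots$, and the Weierstrass preparation theorem bounds the number of zeros.
\end{proof}

\subsection{Three degrees of freedom}

\begin{prop}\label{p7}
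Let $n=3$. Besides the 13 symmetric families there is a single further family, made of eight asymmetric orbits. It exists exactly where three analytic functions $L_j(E,\delta)$ are positive. To first order,
\[
L_j=d_1+d_2+d_3-2d_j,\qquad (d_1,d_2,d_3)=\Bigl(\frac{J_1}{|c_{23}|},\frac{J_2}{|c_{13}|},\frac{J_3}{|c_{12}|}\Bigr),
\]
where $J$ solves \eqref{lin} with
\begin{equation}\label{M3}
M=a-\frac12\,\mathrm{diag}\Bigl(\frac{c_{12}c_{13}}{c_{23}},\frac{c_{12}c_{23}}{c_{13}},\frac{c_{13}c_{23}}{c_{12}}\Bigr).
\end{equation}
If all $\partial_EL_j(0,0)$ are non-zero, the family occupies one interval of energies, bounded by analytic thresholds as in \eqref{window}. At an end where only one $L_j$ vanishes, it merges in a pitchfork with a symmetric family of full support.
\end{prop}

\begin{proof}
Each $c_{ij}$ is non-zero, by \eqref{MP} applied in the plane $\{i,j\}$. An asymmetric orbit with support $\{i,j\}$ would need $f_{R_{ij}}=0$. So asymmetric orbits have full support, and we can use the $w_j$ as coordinates. Then $\partial_\zeta\phi=0$ reads
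\[
\frac{f_{J_j}}{J_j}\,w_j+\sum_{i\neq j}f_{R_{ij}}w_i=0,\qquad j=1,2,3 .
\]
The $w_j$ span the plane, so the symmetric matrix of this system has rank one. Put $(\mu_1,\mu_2,\mu_3)=(f_{R_{23}},f_{R_{13}},f_{R_{12}})$. The system is then equivalent to
\begin{equation}\label{tri}
f_{J_j}=\frac{\mu_1\mu_2\mu_3}{\mu_j^2}\,J_j\quad(j=1,2,3),\qquad \frac{w_1}{\mu_1}+\frac{w_2}{\mu_2}+\frac{w_3}{\mu_3}=0 .
\end{equation}
The last equation describes a triangle with sides $d_j=J_j/|\mu_j|$. It implies
\begin{equation}\label{cos}
2R_{ij}=\mu_i\mu_j\,(d_k^2-d_i^2-d_j^2),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

Now treat $J$, $R$ and $\nu$ as seven independent unknowns. Impose \eqref{cos}, the first three equations of \eqref{tri}, and $h=E$. The linear part of this analytic system is $R=0$ together with \eqref{lin} for the matrix \eqref{M3}. It is invertible by the argument of Proposition \ref{p5}, with $J^0$ chosen so that the $d_j$ satisfy the strict triangle inequalities. We obtain a unique analytic solution and define $L_j=d_1+d_2+d_3-2d_j$ on it.

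The solution comes from vectors $w_j$ that span the plane exactly when all $L_j>0$. In that case there are two triangles up to rotation, mirror images of each other, and each gives four circles of $\zeta$. If one $L_j$ tends to zero, the two triangles flatten on the same collinear solution of \eqref{tri}. By Heron's formula their height is of order $\sqrt{L_j}$, so this is a pitchfork.
\end{proof}

For $n=3$ there are thus eleven families besides the normal modes. Generically each lives on one interval, so a sequence contains at most 22 bifurcations.

\subsection{Sharpness}

\begin{prop}\label{p8}
For every $n$ there is a non-degenerate system in which, for a fixed small $\delta$, the symmetric families have $3^n-1-2n$ pitchfork ends and all $(5^n-1)/4$ symmetric orbits coexist at one energy. For $n=3$ it has 22 bifurcations and, at that energy, 39 orbits.
\end{prop}

\begin{proof}
Let $b_j=3j$ and $\delta=-\tau b$ with $\tau>0$ small. Start from
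\[
H_4=K=\sum J_j^2+\Bigl(\sum J_j\Bigr)\Bigl(\sum b_jJ_j\Bigr).
\]
If $\bar b$ is the mean of $b$ on $\Omega$, then \eqref{lin} gives
\[
J_j=\frac E{|\Omega|}-\frac12(E-\tau)(b_j-\bar b).
\]
No $\alpha_j$ vanishes, because $|\Omega|(b_j-\bar b)$ is a multiple of 3 and so differs from 2. All $J_j$ are positive at $E=\tau$. Let $|\Omega|\geq2$. As $E$ decreases, the $J_j$ of smallest index is the first to vanish, and it does so at a positive energy. As $E$ increases, the $J_j$ of largest index is the first to vanish; it does vanish because $b_j-\bar b\ge3/|\Omega|$. So every such family has two simple ends.

Add $\eta\sum R_{ij}$ with $\eta>0$ small. For $n=3$, as $\eta\to0$ the linear part of $\eta\,(L_1,L_2,L_3)$ tends to
\[
\bigl(E/3-3(E-\tau),\ E/3,\ E/3+3(E-\tau)\bigr).
\]
So the asymmetric family also exists at $E=\tau$ and has two simple ends. These properties are open. They survive a perturbation that makes $K$ non-degenerate and, for small $\tau$, the higher-order terms.
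\end{proof}

\begin{oss}
For large $n$ the asymmetric orbits can be the great majority. Take $\delta=0$ and $V=\sum x_j^4+\eta\sum x_i^2x_j^2$, where the second sum runs over the edges of $t=\lfloor(n-1)/2\rfloor$ triangles that share only the vertex 1. For $\eta=0$, the function $K$ has the non-degenerate critical tori $I_j=1/|\Omega|$, $j\in\Omega$. Let $\Omega$ contain $1$ and lie in the union of the triangles. Up to constants, the coupling on this torus is a sum of functions of independent angles, one for each triangle:
\[
0,\qquad\cos2\psi,\qquad\cos2\psi',\qquad\text{or}\quad\cos2\psi+\cos2\psi'+\cos2(\psi-\psi').
\]
These have $1,4,4,24$ non-degenerate critical points. For small $\eta\ne0$, and for all nearby potentials, there are therefore at least $33^t$ short orbits on every low level. Since $N_n<9^n$, the maximal number has exponential growth rate between $\sqrt{33}$ and $9$, against $5$ for the symmetric orbits. We do not know whether $N_n$ is attained for $n\ge4$.
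\end{oss}

\section{The degenerate cases of the 2:2 resonance}\label{s5}

From now on $n=2$, and $A,B,C$ are arbitrary. We label inclined orbits by $\gamma=+1$ and loop orbits by $\gamma=-1$. Let $\phi^\gamma$ be $f$ evaluated at $R=\gamma J_1J_2$. With $r=J_1+J_2$ and $Z=J_1-J_2$, the quartic part \eqref{ABC} of $\phi^\gamma$ is
\begin{equation}\label{rZ}
\bigl(\kappa+A+(2+\gamma)C\bigr)r^2+BrZ+\bigl(A-(2+\gamma)C\bigr)Z^2 .
\end{equation}
The system \eqref{lin} may now be singular. However, the equations can always be solved for the detuning.

\begin{prop}\label{p9}
For each $\gamma$ there are polynomials $q_k$ with $\deg q_k\le k$ and a convergent series
\[
\Delta^\gamma(s,E)=\sum_{k\ge1}q_k(s)E^k,\qquad q_1=-2B-4\bigl(A-(2+\gamma)C\bigr)s,
\]
such that the pairs of orbits of type $\gamma$ correspond one-to-one to the solutions $s\in(-1,1)$ of $\delta=\Delta^\gamma(s,E)$. The ends $s=-1$ and $s=1$ are the normal modes $J_1=0$ and $J_2=0$.

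A pair is elliptic if $\gamma f_R\,\partial_s\Delta^\gamma>0$ and hyperbolic if this product is negative. A normal mode is hyperbolic if $\delta$ lies strictly between the values of $\Delta^+$ and $\Delta^-$ at its end, and elliptic if $\delta$ lies strictly outside them.
\end{prop}

\begin{proof}
We have $\partial_{J_1}\phi^\gamma=\delta-\nu+O(J)$ and $\partial_{J_2}\phi^\gamma=-\nu+O(J)$. Setting both to zero determines $\nu$ and $\delta$ as analytic functions of $J$. The energy then becomes $h=J_1u_1(J)+J_2u_2(J)$, with $u_j$ analytic and $u_j(0)=1$. The functions $\tilde J_j=J_ju_j$ are local coordinates with the same signs as the $J_j$, and their sum is $E$. Substituting $\tilde J_{1,2}=E(1\pm s)/2$ in the power series of $\delta$ gives $\Delta^\gamma$. The polynomial $q_1$ follows from \eqref{rZ}.

Let $\psi$ be the phase difference, so that $R=J_1J_2\cos2\psi$. At a pair of type $\gamma$, the Hessian of $\K$ is diagonal in $(I_1,\psi)$, and $\K_{\psi\psi}$ has the sign of $-\gamma f_R$. Differentiating $\K_{I_1}=0$ along the branch at fixed $E$ gives $\K_{I_1I_1}=-\K_{I_1\delta}\,d\delta/dI_1$. Here $\K_{I_1\delta}=1+O(\varepsilon)$, and $I_1=(1+s)/2+O(E)$ increases with $s$. So $\det\mathsf H$ has the sign of $\gamma f_R\,\partial_s\Delta^\gamma$.

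At the mode $J_1=0$, the two eigenvalues of $\mathsf H$ have the signs of $\partial_{J_1}\phi^\pm$. These quantities increase with $\delta$ and vanish at $\delta=\Delta^\pm(-1,E)$. At the other mode the same holds for $\partial_{J_2}\phi^\pm$ and $\Delta^\pm(1,E)$, except that both decrease. Proposition \ref{p2} concludes the proof.
\end{proof}

The curves $\delta=\Delta^\gamma(\pm1,E)$ are the exact form of the four thresholds of \cite{MP14}. For instance, $\delta=\Delta^+(-1,E)$ gives $E=\delta/[2(2A-B-6C)]$ to first order.

\subsection{The cases $A=3C$ and $A=C$}

Define the \emph{order} $k_\gamma$ as the first $k$ for which $q_k$ is not constant. It exceeds 1 exactly when $A=(2+\gamma)C$. If it is infinite, orbits of type $\gamma$ exist only on the curve $\delta=\sum q_kE^k$, where they form a continuum.

Let $-1=s_0<s_1<\dots<s_{j+1}=1$ be the two ends and the critical points of $q_k$ between them. We call $q_k$ \emph{simple} if these critical points are non-degenerate, $q_k'(\pm1)\neq0$, and the values $q_k(s_i)$ are distinct. This is a generic condition.

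\begin{prop}\label{p10}
Let $k=k_\gamma$ be finite.
\begin{itemize}
\item[i)] There are at most $\deg q_k\le k$ pairs of orbits of type $\gamma$.
\item[ii)] If $C\ne0$ and $q_k$ is simple, the number of these pairs changes exactly on $j+2$ analytic curves
\[
\delta=\sum_{l<k}q_lE^l+q_k(s_i)E^k+O(E^{k+1}),\qquad i=0,\dots,j+1 .
\]
The curves $i=0$ and $i=j+1$ are pitchforks at the normal modes. The others are saddle-centre bifurcations. If $k\geq2$ and $B\delta<0$, they are met with increasing energy in the order of the numbers $Bq_k(s_i)$, within a window of width $O(|\delta|^k)$ at $E\approx-\delta/(2B)$.
\item[iii)] For given $k\ge2$, the orders that occur in ii) are exactly the alternating permutations of $j+2$ elements, with $0\le j\le k-1$. Each is realized by a polynomial potential. There are $2(e_2+\dots+e_{k+1})$ of them, where $e_2,e_3,e_4,e_5,\ldots=1,2,5,16,\dots$ are the Euler zigzag numbers.
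\end{itemize}
\end{prop}

\begin{proof}
i) Let $d=\deg q_k\geq1$. Then $\partial_s^d\Delta^\gamma=E^k(q_k^{(d)}+O(E))$ does not vanish on $[-1,1]$. Apply Rolle's theorem.

ii) We have $\partial_s\Delta^\gamma=E^k(q_k'+O(E))$. Its zeros in $[-1,1]$ are simple, and they are analytic in $E$. Evaluating $\Delta^\gamma$ at these zeros and at the ends gives the curves. Since $f_R$ has the sign of $C$, Proposition \ref{p9} shows that each fold joins an elliptic pair to a hyperbolic one. For $k\ge2$ we have $q_1=-2B$. Solving for $E$, two of the curves differ by $(q_k(s_i)-q_k(s_{i'}))E^k/(2B)$ to leading order.

iii) The values $q_k(s_0),\dots,q_k(s_{j+1})$ rise and fall alternately, and $j\le k-1$. Conversely, by a theorem of Davis \cite{Da}, any $j$ numbers that rise and fall alternately are the successive critical values of a real polynomial of degree $j+1$ with real critical points. Beyond its extreme critical points this polynomial is monotone and unbounded. So we can choose an interval on which it takes any compatible end values, and rescale that interval to $[-1,1]$.

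It remains to realize a prescribed $q_k$. Start from a quartic potential with $A=(2+\gamma)C$ and $BC\ne0$. For $l\geq2$, add $\sum_iv_ix_1^{2i}x_2^{2(l+1-i)}$ to $V$. This leaves the terms of $\phi^\gamma$ of degree at most $l$ in $J$ unchanged. In degree $l+1$ it adds
\[
\sum_iv_i\,2^{l+1}\bigl\langle\cos^{2i}t\,\cos^{2(l+1-i)}(t+\psi)\bigr\rangle\,J_1^iJ_2^{l+1-i},\qquad\cos2\psi=\gamma .
\]
All these averages are positive, so this is an arbitrary form of degree $l+1$. The change in $\delta(J)$ starts in degree $l$, where it is $\partial_{J_2}-\partial_{J_1}$ applied to that form. Hence $q_1,\dots,q_{l-1}$ are unchanged, and $q_l$ can be made any polynomial of degree at most $l$. We choose $q_2,\dots,q_k$ in turn.
\end{proof}

For $k=2,3,4$ this gives $6$, $16$ and $48$ sequences. Write $(1)$ and $(2)$ for the two pitchforks and $(F)$ for the fold. The six sequences for $k=2$ are $(1)(2)$ and $(2)(1)$, each of them alone, preceded by $(F)$, or followed by $(F)$. If $C\ne0$, the family $-\gamma$ has order 1. It is present throughout the window, with $s$ close to $0$. Taking $q_k$ with $k$ simple zeros in $(-1,1)$, we therefore get $2k+4$ short orbits.

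\begin{oss}[Universal deformation]
Suppose that $\deg q_k=k$. The function $\Delta^\gamma$ is analytic in $(\tilde Z,E)$, where $\tilde Z=Es$, and at $E=0$ it vanishes to order exactly $k$ in $\tilde Z$. By the preparation theorem, in any analytic family of Hamiltonians through $H$ the branch equation is equivalent to
\[
\tilde Z^k+u_1\tilde Z^{k-1}+\dots+u_k=0,\qquad|\tilde Z|<E .
\]
The $u_i$ are analytic in $E$, $\delta$ and the parameters of the family. So the bound of $k$ pairs holds uniformly across the degenerate locus.
\end{oss}

\subsection{The case $C=0$}

At an asymmetric orbit, $J_1$, $J_2$ and $R$ are local coordinates modulo the circle action. Such orbits therefore correspond, four to one, to the solutions of
\begin{equation}\label{asym}
f_{J_1}=f_{J_2}=f_R=0,\qquad h=E,
\end{equation}
with $J_1,J_2>0$ and $|R|<J_1J_2$. Let $m$ be the multiplicity of the origin as a solution $(J_1,J_2,R,\nu)$ of \eqref{asym} at $E=\delta=0$. Since $f_R=4C$ at the origin, $m=0$ if $C\ne0$. In the variables $(r,Z,R)$, put $\mathcal D=f_{ZZ}f_{RR}-f_{ZR}^2$ at the origin, where $f_{ZZ}=2A$ if $C=0$.

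\begin{prop}\label{p11}
\begin{itemize}
\item[i)] Whatever $A,B,C$ are, the number of short orbits is at most
\[
2+2k_++2k_-+4m .
\]
For each $m\geq1$ this bound is attained by a potential with $C=0$ and $A\neq0$, where it equals $6+4m$.
\item[ii)] For $C=0$ we have $m=1$ if and only if $\mathcal D\ne0$. Then \eqref{asym} has a unique small solution, analytic in $(E,\delta)$. The asymmetric orbits are elliptic if $\mathcal D>0$ and hyperbolic if $\mathcal D<0$.
\item[iii)] Suppose moreover that $\partial_ER(0,0)\neq0$, and that the linear parts of $J_1$ and $J_2$ are positive on a half-line where that of $R$ vanishes. For $\delta$ of the corresponding sign, the asymmetric orbits exist exactly between two analytic thresholds at distance $O(\delta^2)$. They branch off the inclined orbits at one threshold and off the loop orbits at the other.
\end{itemize}
\end{prop}

\begin{proof}
i) A solution of multiplicity $m$ splits into at most $m$ solutions. Together with Proposition \ref{p10}, this gives the bound.

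For sharpness take $V=x_1^4+x_2^4+W$, where $W$ is a combination of the polynomials
\[
x_1^{2i}x_2^{4m+4-2i}+x_1^{4m+4-2i}x_2^{2i},\qquad0\le i\le m+1 .
\]
At $J_1=J_2=J$, the average of the $i$th one is $J^{2m+2}$ times a polynomial of degree exactly $i$ in $\cos2\psi$. So we can arrange $\langle W\rangle=J^{2m+2}Q(\cos2\psi)$, where $Q$ has degree $m+1$ and $Q'$ has $m$ simple zeros in $(-1,1)$. Since $x_1^4+x_2^4$ is uncoupled, the terms of $f$ that contain $R$ start in degree $4m+4$ in $\zeta$, with those of $\langle W\rangle$.

At $\delta=0$, the exchange symmetry lets us solve $f_{J_1}=f_{J_2}=0$, $h=E$ with $J_1=J_2=J=E/2+O(E^2)$. Then $f_R=J^{2m}(Q'(\cos2\psi)+O(E))$, which gives $4m$ asymmetric orbits. The six symmetric orbits are present as well.

At $E=\delta=0$, the same three equations give $J_1,J_2,\nu=O(R^{m+1})$. Then $f_R$ is a non-zero multiple of $R^m$ plus higher terms, so the multiplicity is $m$.

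ii) System \eqref{asym} says that $\Psi$ is critical in $(r,Z,R,\nu)$. At the origin, $\Psi_{r\nu}=-1$ and $\Psi_{Z\nu}=\Psi_{R\nu}=\Psi_{\nu\nu}=0$. So the Hessian of $\Psi$ has determinant $-\mathcal D$, which proves the first claims. The block $(\rho,\nu)$ eliminated in Proposition \ref{p2} has negative determinant. Hence $\det\mathsf H$ has the sign of $\mathcal D$.

iii) The functions $R\mp J_1J_2$ have the same linear part as $R$. Each therefore vanishes on an analytic graph $E=E_\pm(\delta)$. The two graphs differ by $O(\delta^2)$, and $|R|<J_1J_2$ holds exactly between them. On the graphs $\cos2\psi=\pm1$, so the orbits there are inclined and loop orbits respectively.
\end{proof}

\section{Implications for natural systems}\label{s6}

Let $V=\sum v_{ij}x_1^ix_2^j$, so that
\[
A=\tfrac38(v_{40}+v_{04}),\qquad B=\tfrac34(v_{40}-v_{04}),\qquad C=\tfrac18v_{22}.
\]
The sextic terms generically resolve the degeneracies $A=3C$ and $A=C$.

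\begin{prop}\label{p12}
If $A=(2+\gamma)C$, then $q_2=\mathrm{const}-\frac12Q_1s-\frac34Q_2s^2$. For the inclined orbits, when $A=3C$,
\begin{align*}
Q_1&=\tfrac52(3v_{60}-v_{42}-v_{24}+3v_{06})-\tfrac{51}8(v_{40}-v_{04})^2,\\
Q_2&=\tfrac52(v_{60}-v_{42}+v_{24}-v_{06}).
\end{align*}
For the loop orbits, when $A=C$,
\begin{align*}
Q_1&=\tfrac12(15v_{60}-v_{42}-v_{24}+15v_{06})-\tfrac{51}8(v_{40}-v_{04})^2,\\
Q_2&=\tfrac12(5v_{60}-v_{42}+v_{24}-5v_{06})+v_{40}^2-v_{04}^2 .
\end{align*}
For $C\neq0$, the family has a saddle-centre bifurcation if $|Q_1|<3|Q_2|$ and none if $|Q_1|>3|Q_2|$.
\end{prop}

\begin{proof}
Let $\phi_6=t_{30}J_1^3+t_{21}J_1^2J_2+t_{12}J_1J_2^2+t_{03}J_2^3$ be the sextic part of $\phi^\gamma$ at $\nu=\delta=0$. By \eqref{rZ}, along the branch,
\begin{align*}
\delta&=-2Br-2\,\partial_Z\phi_6+O(J^3),\\
E&=r+\delta J_1+K+O(J^3)=r+(2A-B)r^2+O(J^3).
\end{align*}
So $r$ does not depend on $s$ up to order $E^2$, and $Z=Es+O(E^2)$. The coefficients of $rZ^2$ and $Z^3$ in $8\phi_6$ are
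\[
Q_1=3t_{30}-t_{21}-t_{12}+3t_{03},\qquad Q_2=t_{30}-t_{21}+t_{12}-t_{03}.
\]
This gives the form of $q_2$. Now insert \eqref{t}, with $v_{22}=v_{40}+v_{04}$ for $\gamma=1$ and $v_{22}=3(v_{40}+v_{04})$ for $\gamma=-1$. The critical point of $q_2$ is $s=-Q_1/(3Q_2)$.
\end{proof}

For quartic potentials we obtain a bound with no genericity assumption.

\begin{prop}\label{p13}
Let $V=v_{40}x_1^4+v_{22}x_1^2x_2^2+v_{04}x_2^4$ with $v_{22}\ne0$. Exclude only the two cases in which $\delta=0$ and $v_{40}:v_{22}:v_{04}$ is $1:2:1$ or $1:6:1$. Then each low level carries at most eight short orbits. More than six require $v_{22}=3(v_{40}+v_{04})$. Under this condition, eight do occur if
\[
0<17\,|v_{40}-v_{04}|<8\,|v_{40}+v_{04}| .
\]
\end{prop}

\begin{proof}
Since $C\ne0$, there are no asymmetric orbits, and at most one of the two families is degenerate. Suppose that one is, and that $v_{40}\neq v_{04}$. Then $q_2$ has degree 1 for the inclined family and degree 2 for the loop family. Propositions \ref{p10} and \ref{p12} give the claims, the last inequality being $|Q_1|<3|Q_2|$.

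If $v_{40}=v_{04}$, the degenerate potentials are multiples of $(x_1^2+x_2^2)^2$ and of $(x_1+x_2)^4+(x_1-x_2)^4$. At $\delta=0$ both have a continuum of short orbits on every low level. In the first case these are the radial oscillations. In the second they are the motions that share the energy equally between the two separated oscillators. The continuum must belong to the degenerate family, so $\Delta^\gamma\equiv0$. That family is therefore absent for $\delta\neq0$.
\end{proof}

Finally let $v_{22}=0$. By \eqref{t}, $f_R=v_{42}J_1+v_{24}J_2+O(\varepsilon E)$ on short orbits. So there are no asymmetric orbits if $v_{42}v_{24}>0$. If $v_{42}v_{24}<0$, put $s_*=(v_{24}+v_{42})/(v_{24}-v_{42})$. The linear part of \eqref{asym} with $R=0$ gives $Z=s_*E$ and $\delta=-2(B+2As_*)E$. Provided that $\mathcal D\ne0$ and $B+2As_*\neq0$, Proposition \ref{p11} yields a branch of asymmetric orbits joining the inclined to the loop orbits at
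\[
E=-\frac{\delta}{2(B+2As_*)}+O(\delta^2),
\]
for the sign of $\delta$ that makes this energy positive.

\appendix
\section{The sextic terms}

Write $\partial_{\bar z}H_4(\zeta e^{-it})=\sum F_ke^{-ikt}$. At $\nu=\delta=0$, the function $v$ of Proposition \ref{p1} has $v_k=-F_k/(1-k)$ to leading order. Hence
\[
\phi_6=\langle H_6\rangle-\sum_{k\ne1}\frac{|F_k|^2}{1-k}.
\]
For a potential $F_{-k}=\bar F_k$, so $\phi_6=\langle H_6\rangle+\frac14|F_3|^2-\frac12|F_1|^2$. For $n=2$ the first components of $F_3$ and $F_1$ are
\[
v_{40}\zeta_1^3+\tfrac12v_{22}\zeta_1\zeta_2^2,\qquad(3v_{40}J_1+v_{22}J_2)\zeta_1+\tfrac12v_{22}\bar\zeta_1\zeta_2^2 ,
\]
and the second components follow by exchanging the indices. Also $\langle x_1^6\rangle=\frac52J_1^3$ and $\langle x_1^4x_2^2\rangle=(\frac32+\gamma)J_1^2J_2$, where now $\gamma=\cos2\psi$ is arbitrary. Therefore
\begin{equation}\label{t}
\begin{aligned}
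t_{30}&=\tfrac52v_{60}-\tfrac{17}4v_{40}^2,\\
t_{21}&=\bigl(\tfrac32+\gamma\bigr)v_{42}-\bigl(\tfrac9{16}+\tfrac12\gamma\bigr)v_{22}^2-\bigl(3+\tfrac54\gamma\bigr)v_{40}v_{22},
\end{aligned}
\end{equation}
and $t_{03}$, $t_{12}$ are obtained by exchanging the indices. These values agree with the sextic Birkhoff normal form of \cite{MP14} at $\delta=0$.

\end{document}
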